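# The optimal uniform bound for the Galois cohomology of torsion points of elliptic curves over ℚ, with applications to Kummer degrees

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $E$ be an elliptic curve over a number field $K$ and let $G=\mathrm{Gal}(K(E_{\rm tors})/K)$. Call $\alpha\in E(K)$ *primitive* if its image in $E(K)/E(K)_{\rm tors}$ is not divisible by any integer $n>1$. For $N\mid N'$ consider the integer
$$\delta(N',N)=\frac{N^2}{[K(E[N'],N^{-1}\alpha):K(E[N'])]}.$$

**Previous results.** Let $K=\mathbb Q$, let $E$ be non-CM and let $\alpha$ be primitive. Lombardo and Tronto [LT, Theorems 4.8 and 6.5] gave explicit uniform bounds for $H^1(G,E[N])$ and $\delta(N',N)$. Work of Rouse, Sutherland and Zureick-Brown [RSZB] lowers the powers of 3 (see [LT, Remark 6.6]). The resulting bounds are the best I know of:

- $H^1(G,E[N])$ is killed by $2^{12}\,3^6\,5^3\,7^3\,11^2\approx1.5\cdot10^{13}$.
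- $\delta(N',N)$ divides $2^{28}\,3^{14}\,5^8\,7^7\,11^5\cdot13\cdot17\cdot37\approx5\cdot10^{35}$.

Lombardo and Tronto also indicate that, under GRH, their method extends to number fields with a real place. Cerchia and Rouse [CR] give bounds over number fields for the tower attached to a single fixed prime.

**New results.**

**Theorem A.** *For every elliptic curve $E/\mathbb Q$ and every Galois submodule $M\subseteq E_{\rm tors}$, the group $H^1(G,M)$ is killed by*
$$27720=2^3\cdot3^2\cdot5\cdot7\cdot11.$$
*This constant is optimal, already for non-CM curves and $M=E[N]$.*

**Theorem B.** *For every non-CM $E/\mathbb Q$, every primitive $\alpha\in E(\mathbb Q)$ and all $N\mid N'$, the integer $\delta(N',N)$ divides*
$$2^{10}\cdot3^4\cdot5^3\cdot7^2\cdot11\cdot13\cdot17\cdot37\approx4.6\cdot10^{13}.$$
*The exponent of every prime $\ell\ge7$ is optimal.*

I do not know whether the exponents of 2, 3 and 5 in Theorem B are optimal.

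**Theorem C.** *For every $d$ there is an effectively computable integer $e(d)>0$ that kills $H^1(G,M)$ for every number field $K$ of degree at most $d$, every $E/K$ and every Galois submodule $M\subseteq E_{\rm tors}$. If $E$ is non-CM and $\alpha$ is primitive, then $\delta(N',N)$ divides $e(d)^2\deg\psi$ for some cyclic $K$-isogeny $\psi:E'\to E$.*

Theorem C is unconditional. It needs neither a real place nor a bound on degrees of isogenies.

## 2. Notation and quoted results

Write $G_p$ and $G_{p^\infty}$ for the mod-$p$ and $p$-adic images of Galois. All cocycles are continuous. Put $[g,h]=ghg^{-1}h^{-1}$. Let $E_{ij}$ be the matrix units, and put $u^+(t)=1+tE_{12}$ and $u^-(t)=1+tE_{21}$.

Let $\xi$ be a cocycle. If $z$ is central and acts as a scalar $\lambda$, then
$$(\lambda-1)\xi(g)=(g-1)\xi(z),\tag{1}$$
so $\lambda-1$ kills $H^1$ (Sah's lemma). If $\xi(g)=0$, then
$$\xi(ghg^{-1})=g\,\xi(h),\qquad \xi([g,h])=(g-[g,h])\,\xi(h).\tag{2}$$

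In (F1)–(F6), $E/\mathbb Q$ is non-CM.

**(F1)** $E(\mathbb Q)$ has no point of prime order $\ge11$. If it has a point of order 7, this point generates the torsion. A rational cyclic isogeny of prime-power degree has degree dividing one of $16,9,25,7,11,13,17,37$ [Ma, Ke].

**(F2)** For $\ell\ge5$, $G_{\ell^\infty}$ contains the scalars $1+\ell\mathbb Z_\ell$. For $\ell\ge13$ it contains a scalar $\not\equiv1\pmod\ell$ [LT, Theorem 3.16, Proposition 3.20].

**(F3)** Let $i_\ell=[\mathrm{GL}_2(\mathbb Z_\ell):G_{\ell^\infty}]$. Then $i_2$ divides 64 or 96 [RZB, Corollary 1.3]. If $E[3]$ is reducible, then $27\nmid i_3$ and $1+9\mathbb Z_3\subset G_{3^\infty}$ [RSZB, Corollary 1.3.1]. If $E[5]$ is reducible then $25\nmid i_5$, and if $E[7]$ is reducible then $7\nmid i_7$ [Gr, GRSS].

**(F4)** $H^1(G_{2^\infty},E[2^n])$ is killed by 8 [LT, Theorem 4.4].

**(F5)** If $E$ has a nontrivial cyclic rational isogeny, then $G_p=\mathrm{GL}_2(\mathbb F_p)$ for $p>37$ [Le, Theorem 1.1]. For $p>13$, $G_p$ is not contained in the normaliser of a split Cartan subgroup [BPR]. The group $G_{17}$ is not contained in the normaliser of a nonsplit one [BDMTV].

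**(F6)** We have $-1\in G_{11}$ unless $E$ is one of the four curves in the isogeny classes 121.a and 121.c, which have rank 0 [Zy, Theorem 1.6], [RSZB, Table 1].

**(F7)** Let $p$ be an odd prime and $0\le k<p$. If $x^p+2^ky^p+z^p=0$ in nonzero coprime integers, then $k=1$ and $x=z=-y$ [Wi, Ri, DM]. The case $p=3$ is classical; see [Ri, §1].

**(F8)** The order of $E(K)_{\rm tors}$ is effectively bounded in terms of $[K:\mathbb Q]$ [Me, Pa]. If $\ell^m\mid\det(1-g)$ for all $g\in G_{\ell^\infty}$, then some $K$-isogenous curve has rational torsion of order divisible by $\ell^m$ [Ka].

For odd $\ell$, a scalar in $G_\ell$ lifts to a scalar in $G_{\ell^\infty}$: take the limit of the $\ell^n$-th powers of any lift.

Over $\mathbb Q$ the determinant is surjective. By Dickson's classification, each odd prime $p$ therefore has one of four types.

- **B:** $G_p$ is reducible.
- **D:** $G_p$ is irreducible and lies in the normaliser of a Cartan subgroup.
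- **O:** $G_p$ has projective image $S_4$. Then $[G_p,G_p]\cong\mathrm{SL}_2(\mathbb F_3)$, and the sign character of $S_4$ is the quadratic character $\chi_p$ of conductor $p$.
- **S:** $p\ge5$ and $G_p=\mathrm{GL}_2(\mathbb F_p)$.

## 3. Two lemmas

Fix a prime $\ell$. The first lemma controls the contribution of the other primes. It refines an argument in [LT, §4]. For $p\ne\ell$ we define a quotient $Q_p$ of $G_p$ in three settings.

**(a)** $K=\mathbb Q$ and $\ell$ is odd. In type B, $Q_p$ is $G_p$ modulo its Sylow $p$-subgroup. In type D, or if $p=2$, $Q_p=G_p$. In type O, $Q_p$ is $G_p$ modulo its largest normal 2-subgroup; this is a central extension of $S_3$. In type S, $Q_p=\det G_p$.

**(b)** $K=\mathbb Q$, $\ell=2$ and $E[2]$ is reducible. Here $Q_p$ is the largest 2-group quotient of $G_p$. It is abelian unless $p$ has type D.

**(c)** $K$ and $\ell$ are arbitrary. If $G_p$ is reducible, $Q_p$ is $G_p$ modulo its Sylow $p$-subgroup. If $p\ge7$ and $G_p\supseteq\mathrm{SL}_2(\mathbb F_p)$, then $Q_p=\det G_p$. Otherwise $Q_p=G_p$.

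In (a) and (b), each $Q_p$ has an abelian subgroup of index at most 2. Put $Q=\prod_{p\neq\ell}Q_p$, and let $\Gamma$ be the image of $G$ in $G_{\ell^\infty}\times Q$.

**Lemma 1.** *Every cocycle of $G$ with values in a discrete $\ell$-primary $G_{\ell^\infty}$-module factors through $\Gamma$.*

*Proof.* Let $R=\ker(G\to\Gamma)$. It suffices to show that $\mathrm{Hom}(R,\mathbb Z/\ell)=0$. We have $R\subseteq\prod_{p\ne\ell}R_p$, where $R_p=\ker(G_{p^\infty}\to Q_p)$. Each $R_p$ has a $G$-stable subgroup of order prime to $\ell$ with the following quotient $S_p$:

- $S_p=\mathrm{SL}_2(\mathbb F_p)$ in type S in (a) and (b), and when $p\ge7$ and $G_p\supseteq \mathrm{SL}_2(\mathbb F_p)$ in (c);
- $S_p\cong\mathrm{SL}_2(\mathbb F_3)$ in type O in (b);
- $S_p=1$ otherwise.

For types O and S in (b), this holds because the image of $R_p$ in $G_p$ is the product of $[G_p,G_p]$ and the odd-order scalars of $G_p$.

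Each map $R\to S_p$ is onto. In (b) this follows because $G/R$ is a pro-2 group. In (a) and (c), the image of $R$ in $G_p$ is normal, and when $S_p\neq1$ the simple group $\mathrm{PSL}_2(\mathbb F_p)$ is not a composition factor of $G/R$, by Dickson's classification. So the image contains $\mathrm{SL}_2(\mathbb F_p)$.

Each nontrivial $S_p$ has a unique simple quotient. It is either $\mathrm{PSL}_2(\mathbb F_p)$, or $\mathbb Z/3$ with $G$ acting by $\chi_p$. These are pairwise non-isomorphic as groups with $G$-action. By Goursat's lemma, $R\to\prod S_p$ is onto. Its kernel has order prime to $\ell$, and $\prod S_p$ has no quotient $\mathbb Z/\ell$. ∎

The second lemma replaces Sah's lemma when no suitable central element is available. Write $\mathrm{Ad}\,g$ for conjugation by $g$ on $M_2(\mathbb Z_\ell)$.

**Lemma 2.** *Let $g\in\mathrm{GL}_2(\mathbb Z_\ell)$ and $\theta\in\mathbb Z_\ell[X]$. Suppose $\theta(g)=0$ and $\theta(\mathrm{Ad}\,g)=\ell^kU$, where $U$ is a linear automorphism of $M_2(\mathbb Z_\ell)$. Let $H\subseteq1+\ell^{k+1}M_2(\mathbb Z_\ell)$ be a closed subgroup normalised by $g$. Then every continuous $g$-equivariant homomorphism from $H$ to a finite $\mathbb Z_\ell[g]$-module has image of order at most $\ell^{4k}$, and at most $\ell^{3k}$ if $H\subseteq\mathrm{SL}_2(\mathbb Z_\ell)$.*

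*Proof.* Let $H'$ be the kernel and write $\theta=\sum\theta_iX^i$. For $h=1+\ell^nY\in H$ with $n>k$, the element $\prod_i(g^ihg^{-i})^{\theta_i}$ lies in $H'$. It is congruent to $1+\ell^{n+k}U(Y)$ modulo $\ell^{2n}$.

Let $d_n(H)$ be the dimension of the $\mathbb F_\ell$-space $\{Y\bmod\ell:1+\ell^nY\in H\}$. We have shown that $d_n(H)\le d_{n+k}(H')$. Hence for every $m$,
$$\sum_{n\le m}\bigl(d_n(H)-d_n(H')\bigr)\le\sum_{m-k<n\le m}d_n(H).$$
The left side tends to $\log_\ell[H:H']$. Finally $d_n(H)\le4$, and $d_n(H)\le3$ if $H\subseteq\mathrm{SL}_2(\mathbb Z_\ell)$. ∎

## 4. Proof of Theorem A

The lower bound is in [LT, §7]. The group $E(\mathbb Q)_{\rm tors}/N E(\mathbb Q)_{\rm tors}$ embeds in $H^1(G,E[N])$, which forces the factors $8,9,5,7$. A non-CM curve of conductor 121 forces the factor 11 [LW, Theorem 1].

For CM curves, 12 kills $H^1(G,M)$ [LT, Proposition 4.10]. So assume $E$ is non-CM. Cohomology commutes with direct limits, so we may take $M$ finite and $\ell$-primary.

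Let $\xi:G\to M$ be a cocycle and $J=\ker(G\to G_{\ell^\infty})$. Then $\xi|_J$ is a $G$-equivariant homomorphism; call its image $F$. If $F=0$, then $\xi$ comes from $G_{\ell^\infty}$.

### 4.1. Odd $\ell$

Use setting (a). The group $Q$ has a unique Sylow pro-$\ell$ subgroup $A$. It is abelian, and all squares in $Q$ act trivially on it. This has two consequences.

**(i)** *Every scalar in $G_{\ell^\infty}\cap(1+\ell\mathbb Z_\ell)$ lifts to a central element of $\Gamma$ with $Q$-component in $A$.*

Indeed, $Z=\Gamma\cap((1+\ell\mathbb Z_\ell)\times A)$ is an abelian normal pro-$\ell$ subgroup. It maps onto these scalars, as one sees by taking the pro-$\ell$ part of any lift. The group $\Gamma$ acts on $Z$ through a pro-2 group, so averaging produces a $\Gamma$-invariant lift.

**(ii)** *If $E[\ell]$ is irreducible or $\ell\ge11$, then $F=0$.*

Indeed, $F=\xi(\Gamma\cap A)$, so squares act trivially on $F$. If $F\ne0$, then $E$ or a quadratic twist has a rational point of order $\ell$. This makes $E[\ell]$ reducible, and $\ell\le7$ by (F1).

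By (i), (1), (F2) and (F3), the class $[\xi]$ is killed by $\ell$ for $\ell=5,7,11$, and by 9 if $\ell=3$ and $E[3]$ is reducible.

In the remaining cases $F=0$ by (ii), and $G_{\ell^\infty}$ contains a scalar $\not\equiv1\pmod \ell$. For $\ell\ge13$ this is (F2). For $\ell=3$, every irreducible subgroup of $\mathrm{GL}_2(\mathbb F_3)$ contains $-1$. So $[\xi]=0$ by (1).

It remains to show that $8[\xi]=0$ when $\ell=2$. There are three cases.

### 4.2. $E[2]$ is irreducible

Here $M=E[2^n]$ and $F=E[2^k]$. By Jordan–Hölder, $k$ is at most the total number of chief factors of the groups $G_{p^\infty}$, $p$ odd, that are $G$-isomorphic to $E[2]$.

A chief factor of order 4 occurs only in type O. In that type there is exactly one, and $G$ acts on it through $S_3$ with sign character $\chi_p$. The $\chi_p$ are distinct, so $k\le1$, and $k=1$ forces $G_2\cong S_3$. If $k=0$, apply (F4).

Suppose $k=1$, so that $2\xi$ comes from $G_{2^\infty}$. Let $C\subset G_{2^\infty}$ have order 3. By the Frattini argument, its normaliser surjects onto the abelianisation of $G_{2^\infty}$. So the normaliser has surjective determinant and contains an element $s$ inverting $C$.

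The centraliser of $C$ has index 2 in the normaliser and lies in the quadratic field $\mathbb Q_2[C]$. Its elements satisfy $x\cdot sxs^{-1}=\det x$. Thus the scalars in $G_{2^\infty}$ have index at most 2 in $\mathbb Z_2^\times$, and one of them is $\not\equiv1\pmod8$. By (1), $4[2\xi]=0$.

### 4.3. $E$ or a 2-isogenous curve has full rational 2-torsion

We show that $\Gamma$, in setting (b), has a central element acting as a scalar $\not\equiv1\pmod{16}$. Then (1) finishes the proof. The claim is invariant under 2-isogeny, so assume $E[2]\subset E(\mathbb Q)$.

*No prime has type D.* The curve is a quadratic twist of $y^2=x(x-a)(x+b)$, where $a+b+c=0$ in coprime integers. Its $j$-invariant is $2^8(a^2+ab+b^2)^3/(abc)^2$. If $p$ has type D, then $p\nmid\#G_p$. The theory of the Tate curve then gives $p\mid v_q(abc)$ for every odd prime $q$. By (F7), $j=1728$, contradicting the non-CM hypothesis.

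So $Q$ is abelian, and every lift of a scalar to $\Gamma$ is central.

*There is a suitable scalar.* Suppose all scalars in $G_{2^\infty}$ are $\equiv1\pmod{16}$. By (F3), $G_{2^\infty}$ has index at most 16 in $1+2M_2(\mathbb Z_2)$. So $H=\mathbb Z_2^\times G_{2^\infty}$ has index at most 2 there, and hence contains $u^\pm(4)$. Note that $[H,H]\subseteq G_{2^\infty}$.

Complex conjugation $\tau$ is trivial modulo 2, so we may choose the basis so that $\tau=\mathrm{diag}(1,-1)$. Then $G_{2^\infty}$ contains $[\tau,u^\pm(4)]=u^\pm(-8)$.

By the index bound, $H$ contains some $1+2X$ with an odd off-diagonal entry in $X$, say $X_{12}$. Then
$$[1+2X,u^-(4)]\equiv1+8(XE_{21}-E_{21}X)\pmod{16},$$
and $XE_{21}-E_{21}X$ has odd diagonal entries. The leading terms of our three commutators therefore span $\mathfrak{sl}_2(\mathbb F_2)$. Repeated squaring shows that $G_{2^\infty}$ contains every matrix of determinant 1 that is $\equiv1\pmod8$.

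Take $g\in G_{2^\infty}$ with $\det g=5$. Then $g^4/25$ is such a matrix, so $25\in G_{2^\infty}$. This is a contradiction.

### 4.4. There is a 2-isogeny $E\to E'$, and neither curve has full rational 2-torsion

Use setting (b). A group is not a union of two proper subgroups, so some $g\in\Gamma$ acts nontrivially on both $E[2]$ and $E'[2]$. In a suitable basis $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a,b,d$ odd and $c\equiv2\pmod4$.

Hence $\pi=g-1$ satisfies an Eisenstein equation $\pi^2-s\pi+t=0$. The ring $\mathbb Z_2[\pi]$ is a discrete valuation ring, and $T_2E$ is free of rank one over it.

For $w\in E[2^\infty]$ let $|w|$ be the least $m\ge0$ with $\pi^mw=0$. The groups $W_m=\ker\pi^m$ are Galois stable, and $W_m/W_{m-2i}$ is isomorphic to $E[2^i]$ or $E'[2^i]$ for $m\ge2i$. Let $\Gamma_i$ be the subgroup acting trivially on both $E[2^i]$ and $E'[2^i]$. Then
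$$|(\gamma-1)w|\le\max(|w|-2i,0)\qquad(\gamma\in\Gamma_i).\tag{3}$$

Choose $w$ with $\pi w=\xi(g)$; then $2w\in M$. The cocycle $\eta(h)=\xi(h)-(h-1)w$ vanishes at $g$. It suffices to prove $8\eta=0$.

Let $H\subseteq\Gamma_2$ be the normal subgroup of elements with trivial $Q$-component and 2-adic determinant 1. It embeds in $\mathrm{SL}_2(\mathbb Z_2)$. We claim that
$$\eta(H)\subseteq W_3.\tag{4}$$

Put $Y=\mathrm{Ad}\,g-1$. Since $g^2\equiv1\pmod2$, we have $Y^2\equiv0\pmod 2$. The eigenvalues of $Y$ are 0 or unit multiples of $\sqrt{s^2-4t}$, so they are divisible by 2. Thus $(Y^2-sY+t)/2$ is integral and has unit eigenvalues. Lemma 2 therefore applies with $k=1$ and $\theta$ the characteristic polynomial of $g$.

Suppose $m=\max_{h\in H}|\eta(h)|$ is at least 4. By (2) and (3), $\eta$ induces a $g$-equivariant homomorphism of $H$ onto $W_m/W_{m-4}$. This group has order $16>2^3$, contradicting Lemma 2. This proves (4).

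Now let $h\in\Gamma$, and put $h_1=[g,h]$ and $h_2=[g^2,h_1]$. Both $g^2$ and $h_1$ lie in $\Gamma_1$, so $h_2\in\Gamma_2$. Their images in each $Q_p$ lie in an abelian subgroup of index at most 2, so $h_2\in H$. By (2),
$$\eta(h_2)=(g^2-h_2)(g-h_1)\,\eta(h).$$
Note that $g^2-1$ is a unit multiple of $\pi^2$. If $|\eta(h)|\ge7$, then (3) gives $|\eta(h_2)|=|\eta(h)|-3\ge4$, contradicting (4). So $\eta$ takes values in $W_6=E[8]$. Theorem A is proved. ∎

## 5. Proof of Theorem B

### 5.1. The Kummer lattice

This subsection applies to non-CM curves over any number field, once $H^1(G,E[\ell^\infty])$ is known to have finite exponent. Compare [CR, §2] and [LT, §6].

Let $T=T_\ell E$ and $V=T\otimes\mathbb Q$. Let $\kappa:\mathrm{Gal}(\overline K/K)\to T$ be the Kummer cocycle of $\alpha$, and let
$$\Lambda_\ell=\kappa\bigl(\mathrm{Gal}(\overline K/K(E_{\rm tors}))\bigr).$$
This is a Galois submodule of $T$, and $\delta(N',N)$ divides $\prod_\ell[T_\ell E:\Lambda_\ell]$ [LT, Lemma 6.1, Remark 6.2].

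If $\Lambda_\ell\subseteq\ell^rT$, then $\ell^{-r}\kappa\bmod T$ is a cocycle of $G$. Its class inflates to the Kummer image of $\alpha\otimes\ell^{-r}\in E(K)\otimes\mathbb Q_\ell/\mathbb Z_\ell$, so it has order exactly $\ell^r$. Hence $\Lambda_\ell\ne0$. Since $V$ is irreducible, $\Lambda_\ell$ is a lattice.

Write $\Lambda_\ell=\ell^rT'$ with $T/T'$ cyclic of order $n$. Then $T'=T_\ell E'$ for a cyclic isogeny $\psi:E'\to E$ of degree $n$. Moreover $\xi_\alpha=\ell^{-r}\kappa\bmod T'$ is a cocycle $G\to V/T'=E'[\ell^\infty]$. We have
$$[T:\Lambda_\ell]=\ell^{2r}n,\qquad\text{and }\psi_*[\xi_\alpha]\in H^1(G,E[\ell^\infty])\text{ has order }\ell^r.\tag{5}$$

Now let $K=\mathbb Q$. Theorem A and (F1) give the required bounds for $\ell=2$ and $\ell\ge13$. For $\ell=11$, the curve has positive rank, so $-1\in G_{11^\infty}$ by (F6). Then $r=0$ by §4.1(ii) and (1).

For the other primes, Theorem A gives $r\le1$ if $\ell=5,7$, and $r\le2$ if $\ell=3$. By (5) and (F1), the upper bound follows from two propositions.

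**Proposition 3.** *If $n=7$ or $n=25$, then $\psi_*[\xi_\alpha]=0$.*

**Proposition 4.** *For every 3-isogeny $\psi:E'\to E$ of non-CM curves over $\mathbb Q$, the map $3\psi_*$ is zero on $H^1(G,E'[3^\infty])$.*

### 5.2. Common setup

Let $\ell\in\{3,5,7\}$, put $n=\deg\psi$, and use setting (a). Let $\tau\in\Gamma$ be complex conjugation. Choose a basis $e_1,e_2$ of $T'$ consisting of $\tau$-eigenvectors, with $T=\langle e_1/n,e_2\rangle$. Galois acts by matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $n\mid c$, and we regard the entries as functions on $\Gamma$.

Let $P$ be the unique Sylow pro-$\ell$ subgroup of $G_{\ell^\infty}$. Then $\widetilde P=\Gamma\cap(P\times A)$ is the Sylow pro-$\ell$ subgroup of $\Gamma$. The kernel $J_0$ of $\widetilde P\to P$ is central in $\widetilde P$. Restriction to $\widetilde P$ is injective on $\ell$-primary cohomology. On $\widetilde P$,
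$$(c/n)\,e_2/\ell\ \text{ is the coboundary of }\ e_1/(n\ell)\in V/T.\tag{6}$$

*Every element of $A$ inverted by $\tau$ has order dividing $\ell$.* This is clear for components $Q_p$ that are abelian or central extensions of $S_3$. In type D such an element has determinant 1, so its order divides $p-1$ in the split case and $p+1$ in the nonsplit case. By (F5), $p\le37$. Order divisible by $\ell^2$ would thus require $\ell=3$, with $p=19,37$ split or $p=17$ nonsplit. These are excluded by (F5).

If $u\in P$ is inverted by $\tau$ and $\tilde u\in\widetilde P$ is a lift, then $(\tilde u\,\tau\tilde u^{-1}\tau)^{1/2}$ is a lift inverted by $\tau$. We always lift the elements $u^\pm(t)$ in this way, and use the same letters for lifts. By the previous paragraph, **a relation $k^{-1}uk=u^{1+\ell}$ in $P$, with $u=u^\pm(t)$, then also holds in $\widetilde P$.**

### 5.3. Proof of Proposition 3

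By (F3), $P$ is the full group defined by $a\equiv d\equiv1\pmod\ell$ and $n\mid c$. It is topologically generated by
$$z=1+\ell,\qquad h=\mathrm{diag}(1,1+\ell),\qquad u=u^+(1),\qquad v=u^-(n).$$
Lift $z$ to a central element by §4.1(i). Since $V/T'$ is divisible, $\xi_\alpha$ is cohomologous to a cocycle $\xi$ with $\xi(z)=0$. By (1), $\xi=(xe_1+ye_2)/\ell$ for functions $x,y:\Gamma\to\mathbb F_\ell$. Then $\psi\xi=ye_2/\ell$, and $y$ is a homomorphism on $\widetilde P$.

Elements of $J_0$ commute with $u$, so $\xi(J_0)$ is fixed by $u$. Hence $y(J_0)=0$. Also $\xi(u^\ell)=(1+u+\dots+u^{\ell-1})\xi(u)=0$. Applying $\xi$ to $uh=hu^{1+\ell}$ now gives $(u-1)\xi(h)=0$, so $y(h)=0$. Therefore, on $\widetilde P$,
$$y=\beta\, b+\gamma\, c/n\qquad\text{for some }\beta,\gamma\in\mathbb F_\ell.$$
By (6) it suffices to prove $\beta=0$.

Suppose $\beta\ne0$. Let $\bar a,\bar d$ be the diagonal characters modulo $\ell$; their product is the cyclotomic character $\omega$. Under conjugation by $\Gamma$, the homomorphisms $y$, $b$ and $c/n$ on $\widetilde P$ transform by $\bar d$, $\bar a/\bar d$ and $\bar d/\bar a$ respectively. So $\bar a=\bar d^{\,2}$ and $\omega=\bar d^{\,3}$. For $\ell=7$ this contradicts the surjectivity of $\omega$.

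For $\ell=5$ we get $\bar a=\omega^2$ and $\bar d=\omega^3$, and hence $\gamma=0$. Cocycles of this kind do exist (compare [LW]), so we must use that $\xi$ comes from a rational point.

Over $L=\mathbb Q(\mu_5)$, both $y$ and $\beta b$ are homomorphisms to $\mathbb F_5$. They agree on a Sylow subgroup, so they are equal. As $L$ has class number one, there is an element $\sigma$ of the inertia group at some prime $\mathfrak q$ of $L$ with $b(\sigma)\not\equiv0\pmod5$.

The curve with lattice $\langle e_1/5,e_2\rangle$ has all its 5-torsion defined over $L$. So it is semistable away from 5. At the prime above 5 its reduction is multiplicative or good ordinary. Otherwise the coefficient of $X^5$ in the formal multiplication $[5](X)$ would be a non-unit. Since the ramification index is 4, the formal group would have no rational 5-torsion. It would also have index at most 20 in the group of local points, leaving no room for 25 torsion points.

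Consequently there is a subspace $V^+\subset V$ of dimension at most 1 with $(\sigma-1)V\subseteq V^+$ and $\kappa(\sigma)\in V^+$. For good reduction take the kernel of reduction. For multiplicative reduction take the line $\mathbb Q_5(1)$ given by Tate uniformisation.

The image of $V^+$ in $V/T'$ has cyclic 5-torsion. It contains both $\xi(\sigma)$ and $(\sigma-1)e_2/5=b(\sigma)e_1/5\neq0$. Hence $y(\sigma)=0$, a contradiction. ∎

### 5.4. Proof of Proposition 4

If the scalar 4 lies in $P$, then 3 kills the cohomology, by §4.1(i) and (1). So assume $4\notin P$.

**The group $P$.** Let $I\subset\mathrm{GL}_2(\mathbb Z_3)$ be defined by $a\equiv d\equiv1$ and $c\equiv0\pmod3$. Let $I'\subset I$ be defined by $3\mid b$ and $9\mid c$. Then $I/I'\cong\mathbb F_3^2$ via $(b,c/3)$.

By (F3), $[I:P]\le9$ and $10\in P$. So $H=\langle P,4\rangle$ satisfies $[H:P]=3$ and $[I:H]\le3$. In particular $H$ contains all cubes and commutators of $I$. The identity
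$$[u^+(1),u^-(3)]=u^-(9/13)\,\mathrm{diag}(13,1/13)\,u^+(-3/13)\tag{7}$$
shows that $H\supseteq I'$. Since $\tau$ acts trivially on $H/P$, every $u^\pm(t)$ in $H$ lies in $P$.

The diagonal subgroup $D$ of $P$ has index 3 in $(1+3\mathbb Z_3)^2$ and does not contain 4. It is the centraliser of $\tau$ in $P$, so $\det D=\det P=1+3\mathbb Z_3$ by coprime action. Hence $D$ is topologically generated by $z=10$ and $h$, where $h=\mathrm{diag}(1,4)$ or $h=\mathrm{diag}(4,1)$.

In particular $\mathrm{diag}(13,1/13)\notin P$. So (7) shows that $H\neq I$, and $H/I'$ is a line in $\mathbb F_3^2$.

**Relations.** Lift $z$ to a central element. Represent a given class by a cocycle $\xi$ with $\xi(z)=0$, so that $9\xi=0$. Put $\eta=3\xi=(xe_1+ye_2)/3$.

Suppose $k,k'\in\widetilde P$ act as $1+3X$ and $1+3X'$, and $k'k=kk'^4$. We have $\xi(k'^4)=\xi(k')+\eta(k')$, so applying $\xi$ to the relation gives
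$$X'\eta(k)=(1+X)\,\eta(k').\tag{8}$$
Let $u=u^+(3)$, and let $v$ be $u^-(3)$ or $u^-(9)$, assumed to lie in $P$.

- If $h=\mathrm{diag}(1,4)$, apply (8) to $(h,u)$ and $(h^{-1},v)$. This gives $y(u)=0$, $x(u)=y(h)$ and $x(v)=0$. When $v=u^-(3)$ it also gives $x(h)=0$.
- If $h=\mathrm{diag}(4,1)$, apply (8) to $(h^{-1},u)$. This gives $y(u)=y(h)=0$.

**Case 1: $H/I'$ is a coordinate axis.** Then $H=1+3M_2(\mathbb Z_3)$ in the basis $e_1,e_2$ of $T'$ or in the basis $e_1/3,e_2$ of $T$. It suffices to show that 3 kills the cohomology of the corresponding curve.

Work on that curve, renaming and ordering its basis so that $h=\mathrm{diag}(1,4)$. Then $\widetilde P$ is topologically generated by $J_0,z,h,u$ and $v=u^-(3)$. The group $\xi(J_0)$ is fixed by $u$ and $v$, so $\eta(J_0)=0$. By the relations above, $\eta$ agrees on all generators with the coboundary of $(y(v)e_1+y(h)e_2)/9$. So $3[\xi]=0$.

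**Case 2: $H/I'$ is not a coordinate axis.** Work on $E'$. Choose $g\in\widetilde P$ with $b\equiv1$ and $c/3\equiv\epsilon\pmod3$, where $\epsilon=\pm1$. The group $P'=P\cap I'$ is the kernel of $c/3\bmod 3$ on $P$. It is topologically generated by $z,h,u$ and $v=u^-(9)$.

Since $\det(g-1)$ has valuation 1, the kernel of $g-1$ on $V/T'$ has order 3. This kernel contains $\xi(J_0)$, so $\eta(J_0)=0$.

Consider the matrix $k=1+3(g-1)$. It factors as $v^jk_0u^i$, where $i\equiv1$ and $j\equiv\epsilon\pmod3$, and $k_0$ is diagonal and $\equiv1\pmod9$. So $k\in P'$, and any lift satisfies $\eta(k)=\eta(u)+\epsilon\eta(v)$.

This lift commutes with $g$, because $A$ is abelian. Hence $(g-1)(\xi(k)-3\xi(g))=0$, which gives $\eta(k)=9\xi(g)=0$. Thus $\eta(u)=-\epsilon\eta(v)$.

Together with the relations above, this gives $y(u)=y(v)=y(h)=0$ for either choice of $h$. So the homomorphism $y$ on $\widetilde P$ is a multiple of $c/3$. By (6), $3\psi\xi=ye_2/3$ is a coboundary. ∎

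### 5.5. Optimality for $\ell\ge7$

For $\ell=11,13,17,37$, examples with $\ell\mid\delta$ are in [LT, Table 1]. Here is an example with $7^2\mid\delta$.

Let $t=172/5$ and
$$E_1:\ y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2.$$
The point $(0,0)$ has order 7. Let $\phi:E_1\to E_2$ be the quotient by the subgroup it generates. Put
$$s=5^3(t^2-t)=143620,\qquad m=5^2(t^2-t+1)=28749,$$
$$f=5^3(t^3-8t^2+5t+1)=3926713=7^2\cdot127\cdot631.$$
Then $m^3=f^2+13fs+49s^2$, and $E_1$ has an integral model of discriminant $s^7f$. By Vélu's formulas, $E_2$ is
$$\begin{aligned}y^2=x^3&-27m(f^2+245fs+2401s^2)\,x\\&+54(f^4-490f^3s-21609f^2s^2-235298fs^3-823543s^4).\end{aligned}$$
Substitution shows that
$$\beta=(9727f-21m^2,\ 1016f^2/7)\in E_2(\mathbb Q).$$

This model is minimal at 631, and $\beta$ reduces to its singular point because $m^3\equiv49s^2\pmod{631}$. The curve $E_1$ has Kodaira type $I_1$ at 631, so $\phi(E_1(\mathbb Q))$ reduces into the identity component. Hence $\beta\notin\phi(E_1(\mathbb Q))$.

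Suppose $\hat\phi(\beta)=7\gamma+\gamma_0$, with $\gamma\in E_1(\mathbb Q)$ and $\gamma_0$ torsion. By (F1), $\phi(\gamma_0)=0$, so $7(\beta-\phi\gamma)=0$. But $E_2(\mathbb Q)[7]=0$, because $\ker\hat\phi\cong\mu_7$ and there is no cyclic rational 49-isogeny. So $\beta=\phi\gamma$, a contradiction.

Thus $\hat\phi(\beta)$ is, up to torsion, a prime-to-7 multiple of a primitive point $\alpha\in E_1(\mathbb Q)$.

On the other hand, $\hat\phi(\beta)=7\beta'$ for any $\beta'\in\phi^{-1}(\beta)$. Since $\ker\phi$ consists of rational points, $\beta'$ is defined over an abelian extension of $\mathbb Q$. By Kronecker–Weber and the Weil pairing, this extension lies in $\mathbb Q(E_{1,\rm tors})$. So $\alpha$ is divisible by 7 over that field, and $\delta(N',7)=7^2$ for suitable $N'$. Theorem B is proved. ∎

## 6. Proof of Theorem C

In this section "bounded" means bounded effectively in terms of $d$ alone, independently of $\ell$. Let $M\subset E[\ell^\infty]$ be a finite submodule and $\xi:G\to M$ a cocycle. It suffices to show that $[\xi]$ has bounded order. We can then take $e(d)$ to be the factorial of the bound, and the statement about $\delta$ follows from (5).

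**Step 1: reduction to $G_{\ell^\infty}$.** Use setting (c), and define $J$ and $F=\xi(J)$ as in §4. By Dickson's classification, each $Q_p$ either has an abelian subgroup of index at most 2 or has projective image of exponent dividing 60. So $[g^{60},x^2]$ is trivial in $\Gamma$ for all $g\in G$ and $x\in J$. By Lemma 1, every $g^{60}$ acts trivially on $2F$.

Write $2F\cong\mathbb Z/\ell^i\times\mathbb Z/\ell^{i+j}$. A subgroup of $(\mathbb Z/\ell^m)^\times$ of exponent dividing 60 has order at most 120. The Weil pairing therefore gives $[K(\mu_{\ell^i}):K]\le120$, so $\ell^i$ is bounded.

Likewise, the points of the cyclic group $2\ell^iF$ are defined over an extension of degree at most 120. So $\ell^j$ is bounded by (F8). After multiplying $\xi$ by a bounded integer, we may assume it is a cocycle of $G_{\ell^\infty}$.

**Step 2: choice of an element.** Steps 2 and 3 give an integral, uniform version of an eigenvalue argument of Serre [Se]. Let $g\in G_{\ell^\infty}$ have eigenvalues $\lambda,\mu$, trace $t$ and determinant $D$. The polynomial
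$$f_g(X)=(X-1)(X-\lambda/\mu)(X-\mu/\lambda)\in\mathbb Z_\ell[X]$$
annihilates $\mathrm{Ad}\,g$. One computes $\det f_g(g)=D^{-1}R_1(g)^2R_2(g)$, where
$$R_1=1-t+D,\qquad R_2=(\lambda^2-\mu)(\mu^2-\lambda)=D^2+D+3tD-t^3.$$

*Claim: for some $g\in G_{\ell^\infty}$, the power of $\ell$ dividing $R_1(g)R_2(g)$ is bounded.*

Choose a prime of $K$ above 2, or above 3 if $\ell=2$. After a local extension of bounded degree, $E$ has good or split multiplicative reduction there. The residue field has bounded size $q$. Let $g_0$ be a Frobenius element.

With good reduction, $\lambda$ and $\mu$ are algebraic integers of complex absolute value $\sqrt q$. So $R_1(g_0)R_2(g_0)$ is a nonzero bounded integer, and we take $g=g_0$.

With split multiplicative reduction, $g_0$ has eigenvalues $1$ and $q$. By (F8), choose $g_1\in G_{\ell^\infty}$ such that the power of $\ell$ dividing $R_1(g_1)$ is bounded. Put $D_1=\det g_1$. There are $a,a'\in\mathbb Q_\ell$ such that $g_0^ig_1$ has trace $a+a'X$ and determinant $D_1X$, where $X=q^i$.

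Thus $R_1$ and $R_2$ become polynomials in $X$, of degrees at most 1 and 3. The first has Gauss norm at least $|R_1(g_1)|_\ell$. The second has coefficients $-a^3$, $D_1+3aD_1-3a^2a'$ and $-a'^3$ in degrees 0, 1 and 3. So it has Gauss norm at least 1.

Gauss's lemma and Lagrange interpolation at $1,q,\dots,q^4$ now show that some $g=g_0^ig_1$ with $0\le i\le4$ satisfies the claim.

Fix such a $g$. Put $f=f_g$ and $k=v_\ell(\det f(g))$, so that $\ell^k$ is bounded.

**Step 3: bounding the class.** Suppose first that $k=0$ and $\ell$ is odd. We show that $H^1(G_{\ell^\infty},M)=0$. If $G_\ell\supseteq\mathrm{SL}_2(\mathbb F_\ell)$, apply (1) to $-1$.

Otherwise $G_{\ell^\infty}$ has a normal Sylow pro-$\ell$ subgroup $P$. For a simple subquotient $S$ of $M$ we then have
$$H^1(G_{\ell^\infty},S)=\mathrm{Hom}_{G_{\ell^\infty}}(P,S).$$
The graded pieces of the congruence filtration of $P$ embed equivariantly in $M_2(\mathbb F_\ell)$, so $f(\mathrm{Ad}\,g)$ kills them. But $f(g)$ is invertible on $S$. Hence this Hom group vanishes, and dévissage gives the assertion.

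In the remaining cases $\ell\le\max(2,\ell^k)$ is bounded. Choose $\rho\in\mathbb Z_\ell[X]$ with $\rho(g)f(g)=\ell^k$. Then $\theta=\ell^k-\rho f$ satisfies $\theta(g)=0$ and $\theta(\mathrm{Ad}\,g)=\ell^k$.

Since $X-1$ divides $f$, we have $\ell^k\xi(g)\in(g-1)M$. So $\ell^k\xi$ is cohomologous to a cocycle $\eta$ with $\eta(g)=0$.

Put $n=4k+1$ and $H=G_{\ell^\infty}\cap(1+\ell^nM_2(\mathbb Z_\ell))$. Let $\ell^m$ be the largest order of an element of $\eta(H)$. If $m\ge n$, then $\ell^{m-n}\eta:H\to E[\ell^n]$ is a $g$-equivariant homomorphism with image of order greater than $\ell^{4k}$. This contradicts Lemma 2.

So $\ell^{4k}\eta$ vanishes on $H$, which has index at most $\ell^{4n}$. Therefore $[\xi]$ is killed by the bounded integer $\ell^{5k}[G_{\ell^\infty}:H]$. ∎
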